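\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQp}{\overline{\QQ}_p}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Mg}{\mathrm{Char}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

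\begin{document}

\title[Galois orbits in rank one]{Galois orbits in moduli spaces of rank one local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Zariski closure of any Galois stable set of rank one local systems on a complex variety, with no condition on the weights and with coefficients of any characteristic. The description follows from an equidistribution theorem for Galois orbits which is uniform in the coefficient field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a geometrically connected separated scheme of finite type over a finitely generated field $F\subset\CC$, and put $G=\mathrm{Gal}(\overline F/F)$ with $\overline F\subset \CC$. Let $\Pi=H_1(X(\CC),\ZZ)$. Then $\Pi_\QQ$ carries a mixed Hodge structure with weights in $\{-2,-1,0\}$, and $G$ acts on the profinite completion $\pi$ of $\Pi$.

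By a \emph{coefficient field} we mean an algebraically closed Hausdorff topological field $k$. Examples are $\QQp$, $\CC_p$, the discrete field $\overline\FF_p$, and an algebraic closure of $\FF_p((t))$. We identify the character variety
\[
\Mg^\Pi_k=\Spec k[\Pi]
\]
with its group of $k$-points $\Hom(\Pi,k^\times)$. A character is \emph{continuous} if it extends to a continuous homomorphism $\pi\to k^\times$. For $k=\QQp$ this means that its values are units, and for $k=\overline\FF_p$ it always holds. We write $S^\cont$ for the set of continuous characters in a subset $S$. An element $g\in G$ acts on continuous characters by $\chi\mapsto\chi\circ g$. A set of continuous characters is \emph{Galois stable} if some open subgroup of $G$ stabilizes it.

A subgroup $B\subset\Pi$ is \emph{saturated} if $\Pi/B$ is torsion free. It then defines the subtorus $T_B=\Mg^{\Pi/B}_k$. We call $B$ and $T_B$ \emph{motivic} if moreover $B_\QQ$ is a mixed Hodge substructure of $\Pi_\QQ$. The preimage $W\subset \Pi$ of $W_{-1}\Pi_\QQ$ is motivic, and we call $T_0=T_W$ the \emph{weight zero torus}.

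Our starting point is the arithmetic analog, due to Esnault and Kerz \cite[Thm.~1.2]{EK20}, of a theorem of Simpson \cite{Sim93}. Suppose that the weights of $\Pi_\QQ$ are negative, that $k=\QQp$, and that $S\subset\Mg^\Pi_k$ is Zariski closed with $S^\cont$ Galois stable. They prove that every irreducible component of $S$ containing a continuous character is a torsion translate of a motivic subtorus. They also observe that this fails for a nodal rational curve. We show that the failure is always confined to $T_0$, in the following sense.

\begin{definition}\label{defn:special}
A closed subset of $\Mg^\Pi_k$ is \emph{special} if it has the form $\zeta\cdot T\cdot Z$, where $\zeta$ is a torsion character, $T$ is a motivic subtorus and $Z$ is a closed subset of $T_0$.
\end{definition}

If the weights are negative then $T_0=1$, and the non-empty special subsets are the torsion translates of motivic subtori.

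\begin{theorem}\label{thm:main}
Let $k$ be any coefficient field.
\begin{itemize}
\item[1)] If $\Sigma\subset \Mg^\Pi_k$ is any Galois stable set of continuous characters, then every irreducible component of the Zariski closure of $\Sigma$ is special.
\item[2)] Conversely, if $Y$ is special then $Y^\cont$ is Galois stable.
\end{itemize}
\end{theorem}

Three hypotheses of \cite[Thm.~1.2]{EK20} have disappeared. First, the weights are arbitrary. Second, $\Sigma$ need not be cut out by algebraic equations. As the action of $G$ is not algebraic, it is not clear in advance that Galois stability passes to the Zariski closure; this is part of the conclusion. Third, $k$ may have positive characteristic. Over $\overline\FF_p$ every point is torsion, so Laurent's theorem \cite{Lau84} on closures of sets of torsion points has no counterpart there.

In the original setting we obtain an equivalence.

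\begin{corollary}\label{cor:closed}
Let $S\subset\Mg^\Pi_{\QQp}$ be closed. Then $S^\cont$ is Galois stable if and only if every irreducible component of $S$ containing a continuous character is special.
\end{corollary}

One can also weaken stability itself: a positive proportion of an orbit is enough. Let $\mu$ be the Haar probability measure on $G$. For a closed subset $S$ and an integer $N\geq1$ put
\[
S^{[N]}=\{\psi \mid \psi T\subset S \text{ and } \psi^N\in TT_0 \text{ for some motivic subtorus } T\}.
\]
This is a finite union of special subsets of $S$ (Lemma~\ref{lem:special}). For a finite set $\Omega\subset\Pi$, we say that $S$ is \emph{of type $\Omega$} if it is defined by equations $\sum_{v\in\Omega}a_v\psi(v)=0$ with $a_v\in k$. Every closed subset is of some type.

\begin{theorem}\label{thm:equi}
Let $\Omega\subset\Pi$ be finite and let $\varepsilon>0$. There is an integer $N\geq1$ such that for every coefficient field $k$, every closed subset $S\subset\Mg^\Pi_k$ of type $\Omega$ and every continuous character $\chi\in\Mg^\Pi_k$,
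\[
\mu\{g\in G\mid \chi\circ g\in S\smallsetminus S^{[N]}\}<\varepsilon .
\]
\end{theorem}

This is equidistribution for the Zariski topology: a Galois orbit can only concentrate on the special part of $S$. The integer $N$ does not depend on $k$, and in particular not on $p$.

We outline the proof, which uses no $p$-adic exponential. One can glue two Frobenius elements to an element $\sigma\in G$ which satisfies a monic integral polynomial $P$ on all of $\pi$. On the larger torus with character lattice $\Pi\otimes\ZZ[t]/(P)$, the action of $\sigma$ becomes an isogeny. This device comes from the proofs of the Manin--Mumford conjecture by Hrushovski \cite{Hru01} and Pink--Roessler \cite{PR02,PR04}. In Section~\ref{sec:isog} we study the subvarieties stabilized by this isogeny.

A sequence of counterexamples to Theorem~\ref{thm:equi} gives an invariant measure on the points of a scheme of finite type over $\ZZ$, and the atoms of this measure are periodic. The use of such measures goes back to Favre and Gignac \cite{Gig14}, and our limit argument is modelled on that of Xie \cite[Section~5]{Xie23}. In this way we find a subtorus. To replace it by a motivic one we prove in Section~\ref{sec:tate} a uniform statement on Galois submodules of the Tate module of a $1$-motive. It rests on theorems of Faltings and Masser--W\"ustholz and on Kummer theory. The proofs are completed in Section~\ref{sec:proof}.

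As in \cite{EK20}, there is an application to the jumping loci
\[
\Sigma^i(\sF,j)=\{L\in\Mg^\Pi_\CC\mid \dim H^i(X(\CC),\sF\otimes L)>j\}.
\]

\begin{theorem}\label{thm:jump}
Let $\sF\in D^b_c(X(\CC),\CC)$ be arithmetic in the sense of \cite[Def.~1.4]{EK20}, for example the constant sheaf. Then every irreducible component of $\Sigma^i(\sF,j)$ is special.
\end{theorem}

Earlier structure theorems for these loci exclude weight zero. They are due to Simpson \cite{Sim93} for smooth projective $X$, to Budur--Wang \cite{BW20} for smooth $X$, and to Esnault--Kerz \cite[Thm.~1.6]{EK20} for negative weights. Lerer \cite{Ler20} treats normal quasi-projective $X$, and allows $\sF$ to be non-arithmetic. In a different direction, \cite{EK21} and the recent work of Li \cite{Li26} prove linearity of jumping loci in the generic fibre of the formal character torus, over base fields of any characteristic. They too require non-zero weights, and their characters take values in characteristic zero.

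We do not obtain a general theorem in higher rank. Section~\ref{sec:rmks} treats the case of virtually abelian monodromy.

\section{Special subsets}\label{sec:special}

Let $M=[u:L\to J]$ be a $1$-motive over $F$. Thus $L$ is a lattice and $J$ is an extension of an abelian variety $A$ by a torus $D$. We write $H(M)$ for the Hodge realization of $M_\CC$. There is an exact sequence
\[
0\to H(J)\to H(M)\to L\to 0
\]
with $H(J)=W_{-1}H(M)$. The group $G$ acts on the Tate module $H(M)\otimes\widehat\ZZ$. By \cite[10.1.3]{Del74}, the functor $H$ is an equivalence from complex $1$-motives to torsion free mixed Hodge structures of type $\{(0,0),(-1,0),(0,-1),(-1,-1)\}$ with polarizable $\mathrm{gr}^W_{-1}$.

We call $M$ \emph{neat} if $L$ is constant, $D$ is split, and all endomorphisms of $A_\CC$ are defined over $F$. This holds after a finite extension of $F$.

\begin{lemma}\label{lem:sub}
If $M$ is neat, every motivic subgroup $B\subset H(M)$ is the realization of a neat sub-$1$-motive of $M$ defined over $F$.
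\end{lemma}

\begin{proof}
By Deligne's equivalence, $B$ comes from a morphism $[L'\to J']\to M_\CC$. The map $L'\to L$ is injective, and $J'\to J_\CC$ is a closed immersion because $B$ is saturated. It suffices to show that $\Aut(\CC/F)$ stabilizes $J'$.

The maximal torus $D'$ of $J'$ and the image $A'\subset A_\CC$ of $J'$ are defined over $F$, as $M$ is neat. So a conjugate $J''$ of $J'$ has the same $D'$ and $A'$. Let $J_1\subset J_\CC$ be the preimage of $A'$. The map from $J''$ to the torus $J_1/J'$ factors through the abelian variety $J''/D'$, so it vanishes. Hence $J''=J'$.

The sub-$1$-motive is neat, since a multiple of any endomorphism of $A'$ extends to $A_\CC$.
\end{proof}

Barbieri-Viale and Srinivas \cite{BS01} construct a $1$-motive $M_X=\mathrm{Alb}^-(X_{\rm red})$ over $F$ and an isomorphism of mixed Hodge structures $H(M_X)\cong\Pi/\Pi_\tor$ which is $G$-equivariant after profinite completion.

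We may replace $F$ by a finite extension in Theorems~\ref{thm:main} and~\ref{thm:equi}. For the latter, average over the cosets of the corresponding open subgroup. So we can impose the following.

\begin{ass}\label{ass}
The $1$-motive $M_X$ is neat. The group $G$ acts trivially on $\pi/e\pi$, where $e$ is the exponent of $\Pi_\tor$. The image of $G$ in $\prod_\ell\Aut(H(M_X)\otimes\ZZ_\ell)$ is the product of its projections.
\end{ass}

That the last condition holds after a finite extension is the independence theorem for the representations $H^1_{\text{\rm\'et}}(X_{\overline F},\QQ_\ell)$. It is due to Serre \cite{Ser13} and Illusie over number fields, and to Gajda--Petersen \cite{GP13} over finitely generated fields of characteristic zero.

For a subgroup $B\subset\Pi$, let $\widehat B$ be its closure in $\pi$, and let $B^+$ be the smallest motivic subgroup containing it. If $B$ is motivic then $G$ stabilizes $\widehat B$, by Lemma~\ref{lem:sub}. As $G$ acts trivially on $\pi/\widehat W$, we then have
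\begin{equation}\label{eq:move}
(g-1)\widehat B\subset\widehat B\cap\widehat W=\widehat{B\cap W}\qquad(g\in G).
\end{equation}

We shall use two facts about a saturated subgroup $B$. Since $\Pi/(B\cap W)$ injects into $\Pi/B\oplus\Pi/W$, we have
\begin{equation}\label{eq:product}
T_BT_0=T_{B\cap W}.
\end{equation}
By linear independence of characters, the equation with coefficients $(a_v)_{v\in\Omega}$ holds on the whole coset $\psi T_B$ if and only if
\begin{equation}\label{eq:partial}
\sum_{v\in\Omega\cap(w+B)}a_v\psi(v)=0\qquad\text{for all }w\in\Omega .
\end{equation}

\begin{lemma}\label{lem:special}\leavevmode
\begin{itemize}
\item[1)] A closed subset $Y$ is special if and only if $TY=Y\subset\zeta TT_0$ for some motivic subtorus $T$ and some torsion character $\zeta$. In particular, the irreducible components of a special subset are special.
\item[2)] If $\chi$ is a continuous character in the special subset $\zeta TZ$ and $g\in G$, then $\chi\circ g\in(\zeta\circ g)TZ$.
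\item[3)] For every closed subset $S$, the set $S^{[N]}$ is a finite union of special subsets.
\end{itemize}
\end{lemma}

\begin{proof}
1) The condition is clearly necessary. If it holds, take $Z=\zeta^{-1}Y\cap T_0$. It passes to the components of $Y$ because $T$ is connected.

2) Write $T=T_B$. The continuous character $\eta=\chi\zeta^{-1}$ is trivial on $B\cap W$. By \eqref{eq:move}, $\eta\circ g$ and $\eta$ agree on $B$. So $\eta\circ g\in\eta T\subset TZ$.

3) Let $S$ be of type $\Omega$, and suppose that $\psi T_B\subset S$ with $B$ motivic. Let $B_1\subset B$ be the smallest motivic subgroup containing $(\Omega-\Omega)\cap B$. The cosets of $B_1$ and of $B$ induce the same partition of $\Omega$, so $\psi T_B\subset\psi T_{B_1}\subset S$ by \eqref{eq:partial}. Thus finitely many subtori $T$ suffice in the definition of $S^{[N]}$.

As $TT_0$ is divisible, $\psi^N\in TT_0$ means that $\psi\in\zeta TT_0$ for one of the finitely many $\zeta$ with $\zeta^N=1$. The sets $\{\psi\in\zeta TT_0\mid\psi T\subset S\}$ are closed, and they are special by 1).
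\end{proof}

\section{Subvarieties of tori stabilized by an isogeny}\label{sec:isog}

Let $M$ be a neat $1$-motive. Choose a normal finitely generated ring $R$ with fraction field $F$ over which $J$ spreads out to an extension of an abelian scheme by a split torus. A closed point of $\Spec R$ with residue field $\FF_q$ has Frobenius elements $\Fr\in G$. For $\ell\nmid q$, such an element acts by $q$ on the $\ell$-adic Tate module of $D$. By Weil's theorem, its characteristic polynomial on the $\ell$-adic Tate module of $A$ lies in $\ZZ[t]$, is independent of $\ell$, and has roots of absolute value $q^{1/2}$. Every large prime occurs as a residue characteristic of $R$.

We call a monic polynomial $Q\in\ZZ[t]$ \emph{expanding} if all its complex roots have absolute value $>1$. If $Q=\prod(t-\alpha_i)$, put $Q_m=\prod(t-\alpha_i^m)\in\ZZ[t]$ for $m\geq1$. Then $Q(t)$ divides $Q_m(t^m)$, and $Q_m(1)\ne0$.

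\begin{lemma}\label{lem:sigma}
Assume that $\Pi$ is torsion free, and let $d\geq1$. There are an element $\sigma\in G$ and an expanding polynomial $Q$, with $Q(0)$ prime to $d$, such that $Q(\sigma)=0$ on $\widehat W$. Consequently $P=(t-1)Q$ satisfies $P(\sigma)=0$ on $\pi$.
\end{lemma}

\begin{proof}
Take Frobenius elements $\Fr$ and $\Fr'$ for $M_X$ with distinct residue characteristics $\ell_1$ and $\ell_2$, both prime to $d$. By Assumption~\ref{ass}, some $\sigma\in G$ acts as $\Fr$ on $\Pi\otimes\ZZ_\ell$ for all $\ell\ne\ell_1$, and as $\Fr'$ on $\Pi\otimes\ZZ_{\ell_1}$. Let $Q$ be the product of the characteristic polynomials of $\Fr$ on $W\otimes\ZZ_{\ell_2}$ and of $\Fr'$ on $W\otimes\ZZ_{\ell_1}$. It has the required properties. The last assertion follows from $(\sigma-1)\pi\subset\widehat W$.
\end{proof}

The next proposition is a variant for tori of the results of \cite{PR04}. We give a direct proof.

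\begin{proposition}\label{prop:inv}
Let $Q$ be expanding, and let $K$ be an algebraically closed field in which $Q(0)\ne0$. Let $\Lambda$ be a lattice with an endomorphism $t$ such that $(t-1)Q(t)=0$, and let $\Phi$ be the endomorphism $\psi\mapsto\psi\circ t$ of $\Mg^\Lambda_K$.

Let $Y\subset\Mg^\Lambda_K$ be an irreducible closed subset with $\Phi^m(Y)=Y$ for some $m\geq1$. Let $\Lambda_Y\subset\Lambda$ be the saturated subgroup corresponding to the largest subtorus which stabilizes $Y$ under translation. Then
\[
\psi\big(Q_m(1)(t^m-1)\lambda\big)=1\qquad\text{for all }\psi\in Y,\ \lambda\in\Lambda_Y .
\]
\end{proposition}

\begin{proof}
The determinant of $t$ divides a power of $Q(0)$, so $\Phi$ is an \'etale isogeny. The isogeny $\Phi^m$ maps the stabilizer of $Y$ to itself. Hence $t^m$ preserves $\Lambda_Y$, and it induces an \'etale isogeny $\Psi$ of the quotient torus $\Mg^{\Lambda_Y}_K$. The image $\overline Y$ of $Y$ in this quotient is closed and irreducible, it has a finite stabilizer $\Delta$, and $\Psi(\overline Y)=\overline Y$.

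For $r\geq1$, the map $\Psi^r:\overline Y\to\overline Y$ is finite and separable. Let $y\in\overline Y$ lie outside the finitely many proper closed subsets $\overline Y\cap\kappa^{-1}\overline Y$ with $\kappa\in\ker(\Psi^r)\smallsetminus\Delta$. Then the fibre through $y$ is contained in $y\Delta$. So $\deg(\Psi|_{\overline Y})^r\le|\Delta|$ for all $r$, and $\Psi|_{\overline Y}$ is birational. Being finite, it induces an automorphism of the normalization $\widetilde Y$ of $\overline Y$.

By Rosenlicht's theorem \cite{Ros57}, the group $U=\mathcal O(\widetilde Y)^\times/K^\times$ is free abelian of finite rank. As $\Psi^*$ is an automorphism of $U$, its eigenvalues are algebraic units. No root of $Q_m$ is a unit, since all its conjugates have absolute value $>1$. Hence $Q_m(\Psi^*)$ is injective on $U$.

The natural map $\Lambda_Y\to U$ carries $t^m$ to $\Psi^*$. The subgroup $\Lambda'=(t^m-1)\Lambda_Y$ is killed by $Q_m(t^m)$, so it maps to zero in $U$. This means that all $\psi\in Y$ have the same restriction $c$ to $\Lambda'$. From $\Phi^m(Y)=Y$ we get $c\circ t^m=c$. Therefore $c^{Q_m(1)}=c\circ Q_m(t^m)=1$.
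\end{proof}

\section{On Galois submodules of Tate modules}\label{sec:tate}

The aim of this section is the following result.

\begin{proposition}\label{prop:span}
Assume that $\Pi$ is torsion free. Let $B\subset\Pi$ be a subgroup and let $\delta>0$. There is an integer $N\geq1$ such that, for every measurable $E\subset G$ with $\mu(E)\geq\delta$, the closed subgroup of $\pi$ generated by $\bigcup_{g\in E}gB$ contains $N\cdot\widehat{B^+}$.
\end{proposition}

Below, $K$ denotes one of the fields $\QQ_\ell$ or $\FF_\ell$. We first pass from sets of positive measure to subgroups of bounded index.

\begin{lemma}\label{lem:index}
For $d\geq1$ and $\delta\in(0,1]$ there is an integer $C$, independent of $K$, with the following property. Let $V$ be a continuous $d$-dimensional representation of $G$ over $K$, and let $v\in V$. If $\mu\{g\mid gv\in U\}\geq\delta$ for some proper subspace $U$, then there is an open subgroup $G'$ of index at most $C$ such that $G'v$ does not span $V$.
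\end{lemma}

\begin{proof}
Put $w(U)=\mu\{g\mid gv\in U\}$, so that $w(gU)=w(U)$. Define numbers by descending induction:
\[
\delta_{d-1}=\delta,\qquad s_j=\lceil2/\delta_j\rceil,\qquad\delta_{j-1}=s_j^{-2}.
\]
Let $j\geq0$ be minimal such that some subspace $U$ of dimension at most $j$ has $w(U)\geq\delta_j$.

We claim that this $U$ has fewer than $s_j$ translates under $G$. This is clear for $j=0$. For $j>0$, two distinct translates meet in a subspace with $w<\delta_{j-1}$. If there were $s_j$ distinct translates, inclusion--exclusion would give
\[
1\geq s_j\delta_j-\binom{s_j}{2}s_j^{-2}>1 .
\]
This proves the claim. As $w(U)>0$, one of the translates contains $v$. Take $G'$ to be its stabilizer and $C=s_0$.
\end{proof}

Fix an integer $C\geq1$ and a neat $1$-motive $M=[u:L\to J]$, and write $H_K(M)=H(M)\otimes K$. We consider pairs $(K,G')$ with $G'\subset G$ open of index at most $C$. A statement holds for \emph{almost all pairs} if there is an $\ell_0$ such that it holds for all pairs except possibly those with $K=\FF_\ell$, $\ell\le\ell_0$. For instance, the kernel of a fixed homomorphism of finitely generated abelian groups commutes with $\otimes K$ for almost all pairs.

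\begin{lemma}\label{lem:facts}
Let $J'$ be a semi-abelian variety over $F$ with split toric part, and let $\Gamma\subset J'(F)$ be a finitely generated subgroup. The following hold for almost all pairs.
\begin{itemize}
\item[1)] The $G'$-module $H_K(A)$ is semi-simple, with endomorphism ring $\End(A)\otimes K$.
\item[2)] No two of the $G'$-modules $K$, $H_K(A)$, $K(1)$ have a Jordan--H\"older factor in common.
\item[3)] The Kummer map $\Gamma\otimes K\to H^1(G',H_K(J'))$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
1) For $K=\QQ_\ell$ this is Faltings' theorem \cite{Fal86}. For $K=\FF_\ell$ and $F$ a number field it is the theorem of Masser--W\"ustholz \cite{MW95}, which gives both assertions once $\ell$ exceeds a bound depending only on the dimension and the height of $A$ and on the degree of the ground field.

The general case follows by specialization; see also \cite[Thm.~4.7]{RY21}. By \cite[Cor.~1.5]{Noo95}, $A$ has a specialization over a number field with the same geometric endomorphism ring. Let $G_s\subset G$ be a decomposition group. Then $G'\cap G_s$ has index at most $C$ in $G_s$. By the number field case and the double commutant theorem, for large $\ell$ the group $G'\cap G_s$ spans the commutant of $\End(A)$ in $\End(A[\ell])$. The image of $G'$ lies in this commutant. So $G'$ and $G'\cap G_s$ span the same algebra, and 1) holds for $G'$.

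2) Let $\Fr$ be a Frobenius element as in Section~\ref{sec:isog}. Then $\Fr^{C!}\in G'$. For $\ell\nmid q$, its characteristic polynomials on the three modules are the images of three fixed polynomials in $\ZZ[t]$. Their pairwise resultants are non-zero, because the weights differ. For $\ell\mid q$, use a second Frobenius element.

3) Choose $R$ as in Section~\ref{sec:isog} for $J'$, large enough that $\Gamma\subset J'(R)$. The group $J'(R)$ is finitely generated, by the Mordell--Weil--N\'eron theorem and finite generation of $R^\times$. Multiplication by $n$ on $J'_R$ is finite and $R$ is normal, so $J'(F)/J'(R)$ is torsion free. Hence the maps
\[
J'(R)/n\to J'(F)/n\to H^1(G,J'[n])
\]
are injective for all $n$. Taking $n=\ell$, or passing to the limit over the powers of $\ell$, we see that $J'(R)\otimes K$ injects into $H^1(G,H_K(J'))$ for every $K$. For almost all pairs, $\Gamma\otimes K$ injects into $J'(R)\otimes K$. Moreover $[G:G']$ is then invertible in $K$, so restriction to $G'$ is injective.
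\end{proof}

For $K=\QQ_\ell$, the next lemma is a case of Jannsen's extension of Faltings' theorem \cite[Thm.~4.3]{Jan95}. We need it modulo $\ell$ as well.

\begin{lemma}\label{lem:tate}
Let $M'$ be one of the $1$-motives $[\ZZ\to0]$, $A$, $\GG_m$. For almost all pairs, the map
\[
\Hom(M,M')\otimes K\to\Hom_{G'}(H_K(M),H_K(M'))
\]
is surjective.
\end{lemma}

\begin{proof}
The numbers 1)--3) refer to Lemma~\ref{lem:facts}. Up to sign, the connecting map $L\otimes K\to H^1(G',H_K(J))$ of the extension $H_K(M)$ is $u$ followed by the Kummer map. Let $f:H_K(M)\to H_K(M')$ be $G'$-equivariant.

\smallskip
\emph{Case 1}: $M'=[\ZZ\to0]$. By 2), $f$ factors through $L\otimes K$, and $\Hom(M,M')=\Hom(L,\ZZ)$.

\smallskip
\emph{Case 2}: $M'=A$. By 2), $f$ kills $H_K(D)$, so we may assume $J=A$. By 1), the restriction of $f$ to $H_K(A)$ is an element $\phi\in\End(A)\otimes K$. As $\phi$ extends to $H_K(M)$, it kills the image of the connecting map. Apply 3) to $\Gamma=\End(A)\cdot u(L)$. It shows that $\phi$ lies in the kernel of
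\[
\End(A)\otimes K\to\Hom(L,\Gamma)\otimes K,\qquad\phi\mapsto\phi\circ u .
\]
Before tensoring with $K$, the kernel is $\Hom(M,A)$. So for almost all pairs $\phi\in\Hom(M,A)\otimes K$. Then $f-\phi$ factors through $L\otimes K$, and it vanishes by 2).

\smallskip
\emph{Case 3}: $M'=\GG_m$. Let $M^\vee=[u^\vee:L^\vee\to J^\vee]$ be the Cartier dual. Then $\Hom(M,\GG_m)=\ker(u^\vee)$, and $f$ is a $G'$-invariant vector of $H_K(M^\vee)=\Hom(H_K(M),K(1))$. By 2), $H_K(J^\vee)$ has no non-zero invariants. So the invariants of $H_K(M^\vee)$ are identified with the kernel of the connecting map on $L^\vee\otimes K$. By 3) for $\Gamma=u^\vee(L^\vee)$, this kernel is $\ker(u^\vee)\otimes K$ for almost all pairs.
\end{proof}

\begin{corollary}\label{cor:generate}
Let $v\in H(M)$ lie in no proper motivic subgroup. Then $G'v$ spans $H_K(M)$ for almost all pairs.
\end{corollary}

\begin{proof}
Let $M'$ be as in Lemma~\ref{lem:tate}. Evaluation at $v$ is an injective map $\Hom(M,M')\to H(M')$, since the kernel of a morphism of Hodge structures is motivic. For almost all pairs it stays injective after tensoring with $K$. By Lemma~\ref{lem:tate}, no non-zero $G'$-map $H_K(M)\to H_K(M')$ then kills $v$.

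If $G'v$ did not span, $v$ would vanish in a simple quotient of $H_K(M)$. This quotient is a Jordan--H\"older factor of one of the three semi-simple modules $H_K(M')$, so it embeds in that module. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
If $v_1,\dots,v_r$ generate $B$, then $\sum_i(\ZZ v_i)^+$ has finite index in $B^+$. So we may assume $B=\ZZ v\neq0$. By Lemma~\ref{lem:sub}, $B^+=H(M)$ for a neat $1$-motive $M$. Put $H_\ell=H(M)\otimes\ZZ_\ell$.

Lemma~\ref{lem:index} and Corollary~\ref{cor:generate} give an $\ell_0$ such that
\begin{equation}\label{eq:small}
\mu\{g\mid f(gv)=0\}<\delta
\end{equation}
for every non-zero linear form $f$ on $H_K(M)$. Here $K=\QQ_\ell$ with $\ell$ arbitrary, or $K=\FF_\ell$ with $\ell>\ell_0$.

The closed subgroup generated by $Ev$ is the product over $\ell$ of the $\ZZ_\ell$-spans $\langle Ev\rangle_\ell\subset H_\ell$. For $\ell>\ell_0$, inequality \eqref{eq:small} and Nakayama's lemma give $\langle Ev\rangle_\ell=H_\ell$.

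It remains to find, for each $\ell\le\ell_0$, an integer $n$ with $\ell^nH_\ell\subset\langle Ev\rangle_\ell$ for all $E$ of measure at least $\delta$. Suppose there is none. Then for each $n$ there are such a set $E_n$ and a surjective linear form $f_n:H_\ell\to\ZZ_\ell$ with $f_n(E_nv)\subset\ell^n\ZZ_\ell$. A subsequence of the $f_n$ converges to a surjective form $f$. For each $j$, the set $\{g\mid f(gv)\in\ell^j\ZZ_\ell\}$ contains some $E_n$, so it has measure at least $\delta$. Letting $j\to\infty$ contradicts \eqref{eq:small} for $K=\QQ_\ell$.
\end{proof}

\section{Galois orbits in character varieties}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
We proceed in four steps.

\smallskip
\emph{Step 1: reductions.}
Every continuous character is a product $\xi\chi_1$, where $\xi^e=1$ and $\chi_1$ is trivial on $\Pi_\tor$. By Assumption~\ref{ass}, $G$ fixes $\xi$. The set $S_1=\xi^{-1}S\cap\Mg^{\Pi/\Pi_\tor}_k$ has as its type the image of $\Omega$, and $\xi S_1^{[N]}\subset S^{[eN]}$. So we may replace $\Pi$ by $H(M_X)$ and assume that it is torsion free.

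Suppose the theorem fails for $\Omega$ and $\varepsilon$. Then for each $n$ there are a coefficient field $k_n$, a closed subset $S_n$ of type $\Omega$ and a continuous character $\chi_n$ such that
\[
E_n=\{g\in G\mid\chi_n\circ g\in S_n\smallsetminus S_n^{[n!]}\}
\]
has measure at least $\varepsilon$. From now on we repeatedly restrict $n$ to an infinite subset.

Lemma~\ref{lem:sigma} provides two pairs $(\sigma,Q)$ with coprime constant terms $Q(0)$. For one of them, $Q(0)\ne0$ in $k_n$ for infinitely many $n$. We fix this pair, keep only those $n$, and put $P=(t-1)Q$.

\smallskip
\emph{Step 2: an invariant measure.}
Let $\Lambda=\Pi\otimes\ZZ[t]/(P)$, which contains $\Pi=\Pi\otimes1$. Let $\mathbb A$ be the affine space over $\ZZ[1/Q(0)]$ with coordinates $a_{i,v}$, for $1\le i\le|\Omega|$ and $v\in\Omega$. Put
\[
\sY=\Spec\ZZ[\Lambda]\times\mathbb A .
\]
Let $\Phi$ be the endomorphism $(\psi,a)\mapsto(\psi\circ t,a)$ of $\sY$. Let $\sS\subset\sY$ be the closed subset defined by $\sum_{v}a_{i,v}\psi(v)=0$ for all $i$. A subset of type $\Omega$ is defined by $|\Omega|$ equations, so $S_n$ is given by a point $a_n\in\mathbb A(k_n)$.

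For $g,h\in G$ define a character $\psi_{n,g,h}:\Lambda\to k_n^\times$ by
\[
\psi_{n,g,h}(v\otimes t^i)=\chi_n(g\sigma^ihv).
\]
It is well defined because $P(\sigma)=0$ on $\pi$, and its restriction to $\Pi$ is $\chi_n\circ gh$. Let $\theta_n(g,h)$ be the point of the scheme $\sY$ underlying the $k_n$-point $(\psi_{n,g,h},a_n)$. By continuity of $\chi_n$, the preimage under $\theta_n:G\times G\to\sY$ of a closed set is closed. Moreover
\[
\theta_n(g\sigma,h)=\Phi(\theta_n(g,h)).
\]

As $\sY$ is of finite type over $\ZZ$, it has countably many points and countably many constructible subsets. The $\sigma$-algebra generated by the constructible subsets thus contains all subsets. The image $\nu_n$ of $\mu\times\mu$ under $\theta_n$ is a $\Phi$-invariant probability measure on $\sY$.

By a diagonal argument we may assume that $\nu_n(\mathcal C)$ converges for every constructible $\mathcal C$. The limit $\nu$ is finitely additive. It is countably additive, since any covering of a constructible set by constructible sets has a finite subcovering. So $\nu$ extends uniquely to a probability measure on the countable set $\sY$, and this measure is $\Phi$-invariant.

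\smallskip
\emph{Step 3: the atoms.}
For a saturated subgroup $B\subset\Pi$ and $m\geq1$, let $\sY_{B,m}\subset\sS$ be the closed subset defined by
\begin{align}
\sum_{v\in\Omega\cap(w+B)}a_{i,v}\psi(v)&=0&&\text{for all $i$ and all }w\in\Omega,\label{eq:one}\\
\psi\big(Q_m(1)(t^m-1)b\big)&=1&&\text{for all }b\in B.\label{eq:two}
\end{align}
We claim that every $y\in\sS$ with $\nu(\{y\})>0$ lies in some $\sY_{B,m}$.

The sets $\Phi^{-j}(y)$, $j\geq0$, have the same positive measure, so two of them meet. Hence $y$ is periodic under $\Phi$. Let $K$ be an algebraic closure of the residue field of the image of $y$ in $\mathbb A$. The points of the geometric fibre $\Spec K[\Lambda]$ lying over $y$ form a non-empty finite set, which a power of $\Phi$ maps to itself. So one of them is periodic. As $\Phi$ is finite, the closure $Y$ of this point satisfies $\Phi^m(Y)=Y$ for some $m\geq1$.

We apply Proposition~\ref{prop:inv} to $Y$ and put $B=\Pi\cap\Lambda_Y$. Then \eqref{eq:two} holds on $Y$. The set $Y$ lies in the fibre of $\sS$ and is a union of cosets of $\Mg^{\Lambda/\Lambda_Y}_K$. So \eqref{eq:one} holds on $Y$, by \eqref{eq:partial} for the lattice $\Lambda$. This proves the claim.

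Thus there are finitely many sets $\sY_{B,m}$, say $s\geq 1$ of them, whose union has a complement in $\sS$ of $\nu$-measure less than $\varepsilon/2$. This complement is constructible, so its $\nu_n$-measure is less than $\varepsilon/2$ for large $n$. On the other hand, the set $\{(g,h)\mid gh\in E_n\}$ has measure at least $\varepsilon$, and $\theta_n$ maps it into $\sS$. Therefore there is one pair $(B,m)$ such that
\[
D_n=\{(g,h)\mid gh\in E_n,\ \theta_n(g,h)\in\sY_{B,m}\}
\]
has measure at least $\delta=\varepsilon/(2s)$ for infinitely many $n$.

\smallskip
\emph{Step 4: the motivic subtorus.}
Let $N$ be the integer of Proposition~\ref{prop:span} for $B$ and $\delta$, and put $N'=NQ_m(1)^2$. Choose $n\geq N'$ such that $D_n$ has measure at least $\delta$. By Fubini's theorem there is a $g\in G$ for which $E=\{h\mid(g,h)\in D_n\}$ has measure at least $\delta$.

By \eqref{eq:two}, the continuous character
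\[
x\mapsto\chi_n\big(Q_m(1)\,g(\sigma^m-1)x\big)
\]
of $\pi$ is trivial on $hB$ for all $h\in E$. By Proposition~\ref{prop:span} it is trivial on $N\cdot\widehat{B^+}$.

Let $V$ be the closure of the motivic subgroup $B^+\cap W$. It is stabilized by $G$ and killed by $Q_m(\sigma^m)$. Hence $Q_m(1)V\subset(\sigma^m-1)V$, and so $\chi_n\circ g$ is trivial on $N'V$.

Now take any $h\in E$ and put $\psi=\chi_n\circ gh$. Since $hV=V$, the character $\psi^{N'}$ is trivial on $B^+\cap W$. By \eqref{eq:product} this means $\psi^{N'}\in T_{B^+}T_0$. By \eqref{eq:one} we have $\psi T_{B^+}\subset\psi T_B\subset S_n$. As $T_{B^+}$ is motivic and $N'$ divides $n!$, we get $\psi\in S_n^{[n!]}$. This contradicts $gh\in E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 2) follows from Lemma~\ref{lem:special}~2), since a torsion character has an open stabilizer.

For 1), let $S$ be the closure of $\Sigma$. By Lemma~\ref{lem:special}~1) it suffices to show that $S$ is a finite union of special subsets. We use induction on $\dim S$, the case of the empty set being trivial.

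Let $\Sigma$ be stabilized by an open subgroup of index $d$, and let $N$ be given by Theorem~\ref{thm:equi} for a type of $S$ and $\varepsilon=1/d$. For $\chi\in\Sigma$, the set of $g$ with $\chi\circ g\in S$ has measure at least $1/d$. So some conjugate of $\chi$ lies in $S^{[N]}$. Torsion characters have finite orbits. Lemma~\ref{lem:special} therefore shows that $\Sigma$ is covered by finitely many irreducible special subsets $Y_i$ with $\dim Y_i\le\dim S$.

By 2), each $\Sigma\cap Y_i$ is Galois stable. Either its closure is $Y_i$, or its closure has dimension less than $\dim S$ and the induction hypothesis applies. As $S$ is the union of these closures, we are done.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The continuous characters form a $p$-adically open subset of $\Mg^\Pi_{\QQp}$. So they are Zariski dense in every irreducible closed subset which contains one of them; compare \cite[Lem.~4.2]{EK20}. Hence the closure of $S^\cont$ is the union of the components of $S$ containing a continuous character. Now apply Theorem~\ref{thm:main}.
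\end{proof}

\section{Application to jumping loci}\label{sec:jump}

Recall what it means for $\sF$ to be arithmetic. It descends to a number field $K$. Moreover, for infinitely many embeddings $K\hookrightarrow\QQp$, it induces an \'etale complex $\sF_{\text{\rm\'et}}$ on $X_\CC$ whose isomorphism class is fixed by $\Aut(\CC/F')$ for some finitely generated extension $F'$ of $F$.

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
We follow the reduction in \cite[Section~8]{EK20}. As explained there, $S=\Sigma^i(\sF,j)$ is closed and defined over $K$. Choose a $\overline K$-point on each irreducible component. These points are continuous characters at almost all places. So we can fix an embedding $K\hookrightarrow\QQp$ as above such that every component of $S_{\QQp}$ contains a continuous character.

By the comparison theorem, $S_{\QQp}^\cont$ is the set of continuous $L$ with
\[
\dim H^i(X_{\CC,\text{\rm\'et}},\sF_{\text{\rm\'et}}\otimes L)>j .
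\]
It is stabilized by $\Aut(\CC/F')$, whose image in $G$ is open. By Corollary~\ref{cor:closed}, the components of $S_{\QQp}$ are special. We conclude by choosing an isomorphism $\QQp\cong\CC$ over $K$.
\end{proof}

The factor $Z$ cannot be omitted, even for the constant sheaf. A connected subcomplex of a simplex is homotopy equivalent to the union $X$ of the complex affine spans of its faces. By \cite{Wan13}, finite complexes have jumping loci which are not unions of translated subtori.

\section{Some remarks}\label{sec:rmks}

The integer $N$ in Theorem~\ref{thm:equi} has to depend on $\varepsilon$: take $X=\GG_m$, and let $S=\{\chi\}$ for a torsion character $\chi$ of large order. Our proof gives no bound for $N$.

In higher rank, Theorem~\ref{thm:main} describes the closure of a Galois stable set of irreducible local systems with finite monodromy, and slightly more.

\begin{proposition}\label{prop:higher}
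Let $\Sigma$ be a Galois stable set of isomorphism classes of irreducible continuous representations $\pi_1^{\text{\rm\'et}}(X_{\overline F})\to\mathrm{GL}_r(\QQp)$ with virtually abelian image. Then the Zariski closure of $\Sigma$ in the moduli space of semi-simple rank $r$ local systems on $X(\CC)$ is a finite union of closures of families
\[
\{f_*(\rho\otimes\chi)\mid\chi\in Y\}.
\]
Here $f:X'\to X_{\overline F}$ is a connected finite \'etale cover, $\rho$ is a local system on $X'$ with finite monodromy, and $Y$ is a special subset of the character variety of $X'$.
\end{proposition}

\begin{proof}
Write an element of $\Sigma$ as $f_*L$, where $f$ has degree at most $r$ and $L$ is irreducible and not induced. By Clifford's theorem, every normal abelian subgroup of the monodromy group of $L$ is scalar. So the projective monodromy group is finite. The normal abelian subgroups of its preimage in the special linear group are again scalar. By Jordan's theorem its order is therefore bounded in terms of $r$.

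Since $\pi_1(X(\CC))$ is finitely generated, only finitely many covers $f$ and conjugacy classes of projective representations occur. For each of them fix a lift $\rho$ with determinant of finite order, which we obtain by twisting some $L$ by a character. Then $\rho$ has finite image. Every element of $\Sigma$ has the form $f_*(\rho\otimes\chi)$ with $\chi$ continuous, for one of finitely many pairs $(f,\rho)$.

An open subgroup of $G$ fixes the isomorphism class of $(f,\rho)$. So the set of continuous $\chi$ with $f_*(\rho\otimes\chi)\in\Sigma$ is Galois stable. By Theorem~\ref{thm:main} for $X'$, its closure is a finite union of special subsets. The map $\chi\mapsto f_*(\rho\otimes\chi)$ is a morphism of varieties, and the proposition follows.
\end{proof}

Beyond this case our method stops, as there is no evident substitute for the relation $P(\sigma)=0$ on a non-abelian fundamental group. In particular, we do not settle the problem of independence of $p$ in \cite[Question~9.1]{EK20}.

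\end{document}
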